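\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}
\title{Optimal $p$-adic congruences for mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F37, 11F85}
\keywords{mock modular forms, $p$-adic modular forms, overconvergence, slopes}

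\begin{abstract}
Bringmann, Guerzhoy, and Kane corrected mock modular forms so that they become congruent to weakly holomorphic modular forms modulo every $p^m$. The poles of their approximating forms have order exponential in $m$. We show that the least possible order is $\frac{p-1}{12p}m+O(\log m)$, and that the sharp upper bound for the second term is given by a slope of the shadow. We also prove that the radius of overconvergence is exactly $p/(p+1)$, and we give bounds, sharp on both sides, for congruences in level prime to $p$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The mock theta functions of Ramanujan's last letter to Hardy found their place in the theory of modular forms through the work of Zwegers \cite{Zw}. They are holomorphic parts of harmonic weak Maass forms \cite{BF}, and such holomorphic parts are now called \emph{mock modular forms} \cite{Za}. In integral weight their coefficients are usually expected to be transcendental. Nevertheless, Guerzhoy, Kent, and Ono \cite{GKO} found that they carry $p$-adic information, and Bringmann, Guerzhoy, and Kane \cite{BGK} proved that suitable corrections are congruent to weakly holomorphic modular forms modulo every power of $p$. Here we determine how complicated these weakly holomorphic forms have to be.

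Fix integers $k\ge2$ and $N\ge1$, a character $\chi$ modulo $N$, any prime $p\nmid N$, and embeddings of $\overline\Q$ into $\C$ and $\C_p$. Let $g=\sum a_g(n)q^n$ be a newform of weight $k$, Nebentypus $\chi$, and level $N$ or $pN$. Let $M$ be a harmonic weak Maass form of weight $2-k$ which is good for $g^c:=\sum\overline{a_g(n)}q^n$ (see Section \ref{sec2}), and let $M^+=\sum a_M(n)q^n$ be its holomorphic part. Write $E_g:=\sum n^{1-k}a_g(n)q^n$ for the Eichler integral of $g$. The series $M^+-a_M(1)E_g$ has algebraic coefficients \cite[Theorem 1.1]{GKO}. Hence
$$
\FF_\alpha:=M^+-\alpha E_g
$$
is defined in $\C_p((q))$ for every formal sum $\alpha\in a_M(1)+\C_p$.

We write the usual operators $U=U(p)$ and $V=V(p)$ on the left. If $g$ has level $N$, let $\beta,\beta'$ be the roots of $X^2-a_g(p)X+\chi(p)p^{k-1}$, with $\ord\beta\le\ord\beta'$. We consider the three corrected series of \cite{BGK}, where $\delta\in\C_p$, and attach a number $b$ to each.
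$$
\begin{array}{llll}
\text{(a)}&g\text{ of level }N,&\FF=\FF_\alpha^*:=(1-p^{1-k}\beta'V)\FF_\alpha,&b=\beta;\\[2pt]
\text{(b)}&g\text{ of level }N,&\FF=\FF_{\alpha,\delta}:=\FF_\alpha-\delta(E_g-\beta E_{Vg}),&b=\beta';\\[2pt]
\text{(c)}&g\text{ of level }pN,&\FF=\FF_\alpha,&b=a_g(p).
\end{array}
$$
We call $\sigma:=\ord b\in[0,k-1]$ the \emph{slope}. In case (c) it equals $k/2-1$.

Following \cite{BGK}, we call $\FF$ a \emph{$p$-adic modular form} if for every $m$ there is an $H_m\in M^!_{2-k}(pN,\chi)$ with algebraic coefficients such that
\begin{equation}\label{cong}
\FF\equiv H_m\pmod{p^m},
\end{equation}
the poles of the $H_m$ at $\infty$ being of bounded order. The main theorem of \cite{BGK} says that this holds for exactly one choice of the parameters in case (a), and also in case (b) if $\ord\beta<\ord\beta'\ne k-1$. Case (c) is Theorem 1.5 (2) there.

The forms $H_m$ in \cite{BGK} are partial sums of a series in the iterates of $U$. Each iteration gains a bounded power of $p$ and multiplies the order of the poles above the cusp $0$ by $p$, so these poles grow exponentially with $m$. Kane and Waldherr \cite{KW} made this explicit for $g=\Delta$ and deduced congruences with holomorphic forms. Candelori and Castella \cite{CC} gave a cohomological proof of the results of \cite{BGK} for $p\ge5$. It shows that $\FF$ overconverges to the locus where the Hasse invariant has $p$-order less than $1/(p+1)$. We are not aware of any earlier lower bound for the complexity of the approximating forms.

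For a weakly holomorphic form $H$, let $\nu(H)$ be the least $\nu\ge0$ such that $H|\gamma=O(q^{-\nu})$ for all $\gamma\in\SL_2(\Z)$. Let $\nu_m$ be the least value of $\nu(H_m)$ among all $H_m$ satisfying \eqref{cong}. Throughout, $\log_p$ is the real logarithm to base $p$.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item In cases \textnormal{(a)} and \textnormal{(c)}, and in case \textnormal{(b)} if $\sigma\ne k-1$, exactly one choice of the parameters makes $\FF$ a $p$-adic modular form.
\item In each of the three cases, and for any slope, suppose that $\FF$ is a $p$-adic modular form. Then there is a constant $C$ such that for all $m\ge1$
\begin{equation}\label{main}
m-(k-1-\sigma)\log_pm-C\ \le\ \frac{12p}{p-1}\,\nu_m\ \le\ m+\sigma\log_pm+C.
\end{equation}
The upper bound is attained, up to a bounded error, for infinitely many $m$. In particular,
$$
\limsup_{m\to\infty}\frac{1}{\log_pm}\left(\frac{12p}{p-1}\,\nu_m-m\right)=\sigma.
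$$
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) Part (1) is included for completeness, and its proof is essentially that of \cite{BGK}. The new content is part (2).

(2) The leading term is independent of $g$, $k$, and $N$. The shadow enters in the second term, through its slope.

(3) We do not know whether the coefficient $k-1-\sigma$ in the lower bound is optimal. We also do not decide when the parameters exist in case (b) with $\sigma=k-1$. That question is tied to the conjecture on companion forms recalled in \cite[Section 3]{CC}.
\end{remarks}

For instance, take the running example $g=\Delta$, $p=3$ of \cite{BGK}, where $\ord\beta=2$ and $\ord\beta'=9$. For $\FF_{\alpha,\delta}$ the theorem gives
$$
m-2\log_3m-C\le18\,\nu_m\le m+9\log_3m+C,
$$
and the coefficient $9$ cannot be lowered.

We now turn to congruences in level $N$, where powers of a lift of the Hasse invariant replace the poles at the cusps. Put $\rho:=p/(p+1)$. Let $(\EE,e)$ be $(E_4,4)$ for $p=2$, $(E_6,3)$ for $p=3$, and $(E_{p-1},1)$ for $p\ge5$. Let $\mu_m$ be the least $n\ge0$ such that $\EE^n\FF$ is congruent modulo $p^m$ to a form in $M^!_{2-k+ne(p-1)}(N,\chi)$. We call $\FF$ \emph{$r$-overconvergent} if it extends to a rigid analytic modular form, meromorphic at the cusps, on the locus of $X_1(N)$ where the Hasse invariant has $p$-order at most $r$. As usual, one adds auxiliary level structure if $N\le4$.

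\begin{theorem}\label{thm2}
In each of the three cases, suppose that $\FF$ is a $p$-adic modular form.
\begin{enumerate}
\item The form $\FF$ is $r$-overconvergent for every $r<\rho$, and it is not $\rho$-overconvergent.
\item There is a constant $C$ such that for all $m\ge1$
$$
m-\log_pm-C\ \le\ e\rho\,\mu_m\ \le\ m+C.
$$
Each of the two bounds is attained, up to a bounded error, for infinitely many $m$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) Lemma \ref{noext} also shows that $\delta\neq0$ in case (b). Tajima \cite{Ta} proved this for newforms with real coefficients, assuming $p\nmid6N$, $N\geq5$, and a condition on the cohomology classes of $g$ and $Vg$.

(2) Several ideas in the proofs come from elsewhere. Analytic continuation by means of $U$ is due to Buzzard \cite{Bu}, and the estimate for $U$ near the far end of the supersingular annuli is in the spirit of Kassaei \cite{Kas}. Expansions in $\Delta(pz)/\Delta(z)$ with radius $p^{12}$ appear in Calegari's work on Eisenstein series \cite{Ca}. That Frobenius slopes govern logarithmic growth is a principle of Dwork \cite{Dw}.
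\end{remarks}

Section \ref{sec2} collects the facts we need on norms and on harmonic weak Maass forms. In Section \ref{sec3} we bound the growth of solutions of $U$-equations, show that slower growth forces a solution to be weakly holomorphic, and deduce Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}.

\section{Basic facts on norms and harmonic weak Maass forms}\label{sec2}

We normalize $|p|=1/p$. The letter $C$ denotes positive constants, which may change from line to line but do not depend on the quantities being varied. Let $\MM_\kappa$ be the $\C_p$-span of the forms in $M^!_\kappa(pN,\chi)$ with algebraic coefficients, and put $\MM:=\MM_{2-k}$. For $\gamma\in\SL_2(\Z)$ write $f|\gamma=\sum a_{f|\gamma}(l)q^l$, with $l\in\frac1{pN}\Z$. We say that $\gamma$, and the corresponding cusp, has \emph{type $\infty$} if $\gamma\in\Gamma_0(p)$, and \emph{type $0$} otherwise.

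\subsection{Operators and norms}
As in \cite{Katz}, a form is a function of an elliptic curve $A$, a differential $\omega$, an embedding $\jmath\colon\mu_N\to A$, and a subgroup $B$ of order $p$. Let $\pi\colon A\to A/B$ be the projection, define $\omega'$ by $\pi^*\omega'=\omega$, and set
\begin{align*}
Wf(A,\omega,\jmath,B)&:=f(A/B,\omega',\pi\jmath,A[p]/B),\\
\Sigma f(A,\omega,\jmath,B)&:=\sum_{B'\ne B}f(A,\omega,\jmath,B').
\end{align*}
Then, for a root of unity $\zeta$ depending on the Nebentypus,
\begin{equation}\label{rel}
U=p^{-1}\Sigma W,\qquad W^2=\zeta p^\kappa,\qquad\Sigma^2=(p-1)\Sigma+p.
\end{equation}
Evaluation on Tate curves gives the following two rules.
\begin{itemize}
\item[(T1)] The type $\infty$ expansions of $Uf$ arise from those of $f$, in some order, by keeping the exponents in $\frac pN\Z$ and dividing them by $p$.
\item[(T2)] The type $0$ expansions of $Wf$ arise from the type $\infty$ expansions of $f$ by dividing the exponents by $p$ and multiplying the coefficients by roots of unity.
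\end{itemize}

Let $x=(A,\jmath,B)$ be a $\C_p$-point of good reduction. Define $|f(x)|$ using a N\'eron differential $\omega_A$. Write $\pi^*\omega_{A/B}=c\,\omega_A$, and put $\deg B:=\ord c$ and $s(x):=1-\deg B\in[0,1]$. Then $\deg(A[p]/B)=1-\deg B$, and
\begin{equation}\label{Wnorm}
|Wf(x)|=p^{-\kappa\deg B}\,\bigl|f(A/B,\pi\jmath,A[p]/B)\bigr|.
\end{equation}
Let $h\in[0,1]$ be the truncated $p$-order of the Hasse invariant of $A$. The theory of the canonical subgroup (\cite[Chapter 3]{Katz}, \cite[Section 3]{Bu}) gives the following.
\begin{itemize}
\item[(CS)] If $h<\rho$, one subgroup of order $p$, the canonical one, has degree $1-h$, and the others have degree $h/p$. If $h\ge\rho$, all have degree $1/(p+1)$.
\end{itemize}

For rational $s\in[0,1]$ put $\|f\|_s:=\sup\{|f(x)|:s(x)=s\}$. The $q$-expansion principle (\cite[\S1.6]{Katz}, \cite[VII.3]{DR}), together with (T2), says that
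\begin{equation}\label{qexp}
\max_l|a_{f|\gamma}(l)|=\begin{cases}\|f\|_0&\text{if $\gamma$ has type }\infty,\\ \|f\|_1&\text{if $\gamma$ has type }0.\end{cases}
\end{equation}

Our coordinate is the modular unit
$$
u:=\Delta(pz)/\Delta(z)=p^{-12}\,W\Delta/\Delta,\qquad Wu=p^{-12}u^{-1}.
$$
Its expansions of type $\infty$ start with $q^{p-1}$, and those of type $0$ start with $q^{-(p-1)/p}$. By \eqref{Wnorm}, $|u(x)|=p^{12s(x)}$ at points of good reduction. At all other points $|u|<1$ or $|u|>p^{12}$.

The forms in $\MM_\kappa$ which are holomorphic at the cusps of type $\infty$ make up a finitely generated torsion-free $\C_p[u]$-module. Fix a basis $\theta_1,\theta_2,\dots$ of it with algebraic coefficients. Every $f\in\MM_\kappa$ is uniquely a finite sum
$$
f=\sum_{n\in\Z}c_nu^n,\qquad c_n=\sum_ic_{n,i}\theta_i\quad(c_{n,i}\in\C_p).
$$
Put $|c_n|:=\max_i|c_{n,i}|$ and $|f|_s:=\max_n|c_n|p^{12ns}$. The function $s\mapsto\log|f|_s$ is convex.

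\begin{lemma}\label{gauss}
Fix the weight $\kappa$. For all $f\in\MM_\kappa$ and all $s$ we have $C^{-1}|f|_s\le\|f\|_s\le C|f|_s$. Moreover, $c_n=0$ for $n>\frac p{p-1}\nu(f)+C$.
\end{lemma}

\begin{proof}
A weakly holomorphic function of weight $0$ is integral over $\C_p[u,u^{-1}]$, so it is bounded where $1\le|u|\le p^{12}$. Since $|\Delta|=1$ there, every weakly holomorphic form is bounded there. Applied to the $\theta_i$, this gives $\|f\|_s\le C|f|_s$.

Let $\Tr$ be the trace from the function field of $X_0(pN)$ to $\C_p(u)$. There are weakly holomorphic forms $\theta_i^*$ of weight $-\kappa$ and Nebentypus $\overline\chi$, and a polynomial $Q\neq0$, with $\Tr(\theta_i\theta_j^*)=\delta_{ij}Q(u)$. Thus
$$
Q(u)\sum_nc_{n,i}u^n=\Tr(f\theta_i^*),
$$
and the right side is at most $C\|f\|_s$ on the circle $|u|=p^{12s}$. Gauss norms are multiplicative, and those of $Q$ are bounded below for $s\in[0,1]$. Hence $|f|_s\le C\|f\|_s$.

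Finally, the forms holomorphic at the cusps of type $0$ make up a finitely generated $\C_p[u^{-1}]$-module, so their degree in $u$ is bounded. This module contains $u^{-n}f$ once $n\ge\frac p{p-1}\nu(f)$.
\end{proof}

Let $\MM(s)$ be the completion of $\MM$ for $\|\cdot\|_s$. It consists of the series $\sum c_nu^n$ with $|c_n|p^{12ns}\to0$ as $n\to\pm\infty$. By \eqref{qexp}, every $p$-adic modular form is an element of $\MM(0)$. Put
$$
N_s(f):=\sup_{s'\le s}\|f\|_{s'},\qquad\tau(s):=\max\{s/p,\ 1-p(1-s)\}.
$$

\begin{lemma}\label{Ubounds}
For $f\in\MM$ the following hold.
\begin{enumerate}
\item $\|Uf\|_0\le\|f\|_0$ and $\|Wf\|_s\le p^{k-2}\|f\|_{1-s}$.
\item $\|Uf\|_s\le p^{k-1}\|f\|_{s/p}$ for $s\le\rho$, and $N_s(Uf)\le p^{k-1}N_{\tau(s)}(f)$ for all $s$.
\item $|U^jf|_{1/2}\le C|f|_{1/(2p^j)}$, with $C$ independent of $j\ge0$ and $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{qexp} and \eqref{Wnorm}. By \eqref{rel} and \eqref{Wnorm}, $|Uf(x)|$ is at most $p^{k-1}$ times the maximum of $|f|$ at points whose $s$-values are the degrees of the subgroups $B'\ne B$. By (CS) these degrees equal $s/p$ if $s=s(x)\le\rho$. They are $1-s$ or $1-p(1-s)$ if $s>\rho$. In both cases they are at most $\tau(s)$, which gives (2).

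For (3) it suffices to treat $f=u^n\theta_i$ with $n\in\Z$. Put $y_j:=\log|U^jf|_{1/2}$. By (1) and Lemma \ref{gauss}, $\log|U^jf|_0\le C$ for all $j$. Convexity gives $\log|U^jf|_{1/(2p)}\le C+y_j/p$, and then (2) gives $y_{j+1}\le C+y_j/p$. Therefore
$$
y_j\le2C+y_0/p^j=2C+\log|f|_{1/(2p^j)}.\qedhere
$$
\end{proof}

We use these estimates to extend $U$ and $W$ to the completions by continuity.

\subsection{Harmonic weak Maass forms}
Let $D:=q\,d/dq$ and $\xi:=2iy^{2-k}\overline{\partial/\partial\overline z}$. That $M$ is \emph{good for} $g^c$ means the following \cite{BOR}: it has the level and Nebentypus of $g$, its principal part at $\infty$ has coefficients in the Hecke field, its other principal parts are constant, and $\xi M=g^c/\|g\|^2$. The operator $D^{k-1}$ sends harmonic weak Maass forms of weight $2-k$ to weakly holomorphic forms of weight $k$ \cite[Theorem 1.1]{BOR}. For every prime $\ell$, the operator $T(\ell)-\ell^{1-k}a_g(\ell)$ of weight $2-k$ kills $E_g$ and the non-holomorphic part of $M$. Hence
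\begin{equation}\label{hecke}
\bigl(T(\ell)-\ell^{1-k}a_g(\ell)\bigr)\FF_\alpha=R_\ell
\end{equation}
is weakly holomorphic, is independent of $\alpha$, and has algebraic coefficients.

For $\Phi\in\MM_k$ and $\phi\in S_k(pN,\overline\chi)$ with algebraic coefficients, define
$$
\{\Phi,\phi\}:=\sum_{\gamma\in\Gamma_0(pN)\backslash\SL_2(\Z)}\ \sum_{l>0}(-l)^{1-k}a_{\Phi|\gamma}(-l)\,a_{\phi|\gamma}(l).
$$
Let $M'$ be a harmonic weak Maass form of weight $2-k$, level $pN$, and Nebentypus $\chi$, with cuspidal shadow. By \cite[Proposition 3.5]{BF}, the same expression satisfies
\begin{equation}\label{BF}
\{D^{k-1}M',\phi\}=c\,(\phi,\xi M'),
\end{equation}
where $c\ne0$ is a constant and $(\cdot,\cdot)$ is the Petersson product. In particular, $\{\cdot,\phi\}$ vanishes on $D^{k-1}\MM$.

Put $\lambda:=p^{1-k}\beta$ and $\lambda':=p^{1-k}\beta'$. In cases (a) and (c) let $P(X):=X-p^{1-k}b$ and $\GG:=\FF$. In case (b) let $P(X):=(X-\lambda)(X-\lambda')$ and $\GG:=(U-\lambda)\FF$. In every case
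$$
(U-p^{1-k}b)\GG=P(U)\FF.
$$

\begin{lemma}\label{mock}
For every choice of the parameters the following hold.
\begin{enumerate}
\item $P(U)\FF$ lies in $\MM$, has algebraic coefficients, and does not depend on the parameters. Also $D^{k-1}\FF\in\MM_k$.
\item Neither $\GG$ nor $\FF$ lies in $\MM$.
\item There is a cusp form $\phi$ with $\{D^{k-1}\FF,\phi\}\ne0$ and $|a_{\phi|\gamma}(l)|\le C|l|^\sigma$ for all $\gamma$ of type $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In case (c) the first claim is \eqref{hecke} for $\ell=p$. Otherwise the operator in \eqref{hecke} for $\ell=p$ is $L:=U+\lambda\lambda'V-\lambda-\lambda'$. Since $UV=1$, we have $(U-\lambda)(1-\lambda'V)=L$, which settles (a). In case (b) we have $P(U)=UL$ and $P(U)V=L$, so $P(U)\FF=UR_p$. For the last claim, $D^{k-1}\FF_{a_M(1)}=D^{k-1}M-a_M(1)g$ is weakly holomorphic with algebraic coefficients, and the corrections contribute cusp forms of level $pN$.

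(2) Let $M':=(1-\lambda'V)M$ in case (a), and $M':=M$ otherwise. Then $D^{k-1}\FF$ and $D^{k-1}M'$ have the same polar parts at all cusps. Let $G:=(U-\overline\beta)\xi M'$ in case (b), and $G:=\xi M'$ otherwise. In the three cases $G$ is a non-zero multiple of $(g-\beta'Vg)^c$, $(g-\beta Vg)^c$, and $g^c$, respectively. Thus $G\ne0$ and $UG=\overline bG$. Since $\xi U=p^{1-k}U\xi$, formula \eqref{BF} shows that $\{D^{k-1}\GG,\cdot\}$ is a non-zero multiple of $(\cdot,G)$. So $\GG\notin\MM$, and hence $\FF\notin\MM$.

(3) On $S_k(pN,\overline\chi)$ the operator $\Sigma$ is self-adjoint and $p^{-k/2}W$ is unitary. By \eqref{rel}, the adjoint of $U$ is $\zeta^{-1}WUW^{-1}$. Therefore
$$
(WU\psi,G)=\zeta b\,(W\psi,G)\qquad\text{for all }\psi.
$$
The non-zero functional $\psi\mapsto(W\psi,G)$ thus vanishes on all generalized eigenspaces of $U$ except the one for $\zeta b$. Choose $\psi_1$ in that space, with algebraic coefficients, such that $(W\psi_1,G)\ne0$. Put $\psi:=(\zeta^{-1}U-\beta)\psi_1$ in case (b), and $\psi:=\psi_1$ otherwise. Then $\phi:=W\psi$ satisfies $(\phi,\xi M')=(W\psi_1,G)\ne0$, so $\{D^{k-1}\FF,\phi\}\neq0$.

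As $\psi$ is a generalized eigenvector, $\|U^j\psi\|_0\le C|b|^j$. By (T1) and \eqref{qexp}, the coefficient of $q^l$ in any type $\infty$ expansion of $\psi$ is at most $C|l|^\sigma$. Now apply (T2).
\end{proof}

\section{A criterion for weak holomorphy and the proof of Theorem \ref{thm1}}\label{sec3}

In the next two propositions $\sigma$ may be any non-negative real number. Let $\BB_\sigma$ be the space of series $F=\sum c_nu^n$ such that $c_n=0$ for $n\ll0$ and
$$
|c_n|\le Cn^\sigma p^{-12n}\qquad(n\ge1).
$$
For $n\geq1$, the maximum of $(1-s)^\sigma p^{-12n(1-s)}$ on $[0,1]$ lies between two constant multiples of $n^{-\sigma}$. By Lemma \ref{gauss}, the last condition is therefore equivalent to the finiteness of
$$
\langle F\rangle_\sigma:=\sup_{0\le s<1}(1-s)^\sigma N_s(F).
$$
For the same reason, if $|c_n|=o(n^\sigma p^{-12n})$, then the truncations of $F$ converge to $F$ in this norm. Since $\tau(s)\le s$, Lemma \ref{Ubounds} (2) shows that $U$ is bounded for $\langle\cdot\rangle_\sigma$.

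For $t\ge0$, let $\Pi_t$ be the projection onto the terms $c_nu^n$ with $n<-t$. For $H\in\MM$, the equation $\Pi_tH=0$ says that all type $\infty$ expansions of $H$ are $O(q^{-t(p-1)})$. By (T1), $U$ preserves the kernel of $\Pi_t$, and
\begin{equation}\label{kill}
\Pi_tU^jH=0\qquad\text{for $H\in\MM$ and all sufficiently large $j$.}
\end{equation}

\begin{proposition}\label{growth}
Suppose that $|a|\ge1$ and $\sigma\ge k-1+\ord a$. If $F\in\MM(0)$ and $(U-a)F\in\BB_\sigma$, then $F\in\BB_\sigma$.
\end{proposition}

\begin{proof}
Put $G:=(U-a)F$ and choose $t$ with $\Pi_tG=0$. Given $\eta\in(0,1]$, choose $H\in\MM$ with $|F-H|_0\le\eta$. Iterating $F=a^{-1}(UF-G)$ gives
$$
F=a^{-j}U^j(F-H)+F_j,\qquad F_j:=a^{-j}U^jH-\sum_{i=0}^{j-1}a^{-i-1}U^iG.
$$
Thus $|F-F_j|_0\le C\eta$. For large $j$ we have $\Pi_tF_j=0$ by \eqref{kill}. Moreover $|H|_{1/(2p^j)}$ tends to $|H|_0\le\max\{1,|F|_0\}$, so Lemma \ref{Ubounds} (3) gives $|F_j|_{1/2}\le C$ for large $j$, with $C$ independent of $\eta$. Letting $\eta\to0$, we find that $\Pi_tF=0$ and that the coefficients of $F$ satisfy $|c_n|\le Cp^{-6n}$. So $F\in\MM(s)$ for all $s<1/2$.

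If $s<1$ and $F\in\MM(\tau(s))$, then $F=a^{-1}(UF-G)$ lies in $\MM(s)$ by Lemma \ref{Ubounds} (2). The iterates of $\tau$ tend to $0$ on $[0,1)$, so $F\in\MM(s)$ for every $s<1$. Since $|a|^{-1}p^{k-1}\le p^\sigma$, we also get
$$
N_s(F)\le\max\{p^\sigma N_{\tau(s)}(F),\,N_s(G)\}.
$$
For $s\ge\rho$ we have $1-\tau(s)=p(1-s)$, and hence
$$
(1-s)^\sigma N_s(F)\le\max\bigl\{(1-\tau(s))^\sigma N_{\tau(s)}(F),\ \langle G\rangle_\sigma\bigr\}.
$$
After finitely many iterations $s$ drops below $\rho$. Thus $\langle F\rangle_\sigma\le\max\{N_\rho(F),\langle G\rangle_\sigma\}$.
\end{proof}

The following criterion shows that this rate of growth is exact.

\begin{proposition}\label{criterion}
Suppose that $\sigma=k-1+\ord a$, that $F\in\BB_\sigma$, and that $(U-a)F\in\MM$. If $F$ is a limit of elements of $\MM$ for the norm $\langle\cdot\rangle_\sigma$, then $F\in\MM$.
\end{proposition}

\begin{proof}
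By \eqref{rel}, $UW^{-1}U=p^{-2}\Sigma^2W=p^{-1}\bigl((p-1)U+W\bigr)$. In weight $2-k$ this reads
$$
W=\zeta^{-1}p^{k-1}UWU-(p-1)U.
$$
Put $R:=(U-a)F$ and $K:=WF$. Then $K\in\MM(s)$ for $0<s\le1$. Applying the identity to $F$ gives, in $\MM(s)$ for each $0<s\le1/2$,
$$
K=a'UK+S,\qquad a':=\zeta^{-1}p^{k-1}a,\quad S:=\zeta^{-1}p^{k-1}UWR-(p-1)UF.
$$
Here $|a'|=p^{-\sigma}$ and $S\in\BB_\sigma$. Choose $t$ with $\Pi_tS=0$. Iteration gives $\Pi_tK=a'^{\,j}\,\Pi_tU^jK$ in $\MM(1/2)$ for every $j$.

Given $\eta>0$, write $F=H+F'$ with $H\in\MM$ and $\langle F'\rangle_\sigma\le\eta$. For large $j$ we have $\Pi_tU^jWH=0$ by \eqref{kill}. Lemma \ref{Ubounds} (3) and (1) then yield
$$
|\Pi_tK|_{1/2}\le Cp^{-j\sigma}|WF'|_{1/(2p^j)}\le Cp^{-j\sigma}\|F'\|_{1-1/(2p^j)}\le C\eta.
$$
Hence $\Pi_tK=0$, so $K$ involves only finitely many negative powers of $u$. It also involves only finitely many positive powers, because $Wu=p^{-12}u^{-1}$ and $F$ involves only finitely many negative ones. So $K\in\MM$, and $F=W^{-1}K\in\MM$.
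\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) All roots of $P$ have absolute value greater than $1$. Geometric series therefore invert $P(U)$ on Laurent series in $q$ with bounded coefficients. Let $\FF_\circ$ be the series with $\alpha=a_M(1)$ and, in case (b), $\delta=0$. By Lemma \ref{mock} (1), the bounded solution $Y$ of $P(U)Y=P(U)\FF_\circ$ is a $p$-adic modular form.

The series $Z:=\FF_\circ-Y$ is killed by $P(U)$. For a prime $\ell\ne p$, the series $(T(\ell)-\ell^{1-k}a_g(\ell))Z$ is bounded by \eqref{hecke} and is killed by $P(U)$, so it vanishes. A Laurent series killed by all these operators has no terms $q^n$ with $n\le0$, because $P(0)P(1)\ne0$. It is then determined by its coefficients at $q^{p^j}$ for $0\le j<\deg P$. The allowed corrections form a space of such series of dimension $\deg P$, so $Z$ is one of them. This proves existence. The difference of two solutions is bounded and is killed by $P(U)$, which proves uniqueness.

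(2) Write $\FF=\sum c_nu^n\in\MM(0)$. Lemma \ref{mock} (1) and Proposition \ref{growth} with $a=p^{1-k}b$ give $\GG\in\BB_\sigma$. In case (b) we apply the proposition again with $a=\lambda$, which is allowed since $\ord\beta\le\sigma$. So $\FF\in\BB_\sigma$ in all cases.

\emph{The upper bound.} Take $n=\lceil(m+\sigma\log_pm)/12\rceil+C$, with $C$ a large integer. Then $H:=\sum_{j\le n}c_ju^j$ is congruent to $\FF$ modulo $p^m$, and $\nu(H)\le\frac{p-1}pn+C$. A small change in the finitely many numbers $c_{j,i}$ makes the coefficients of $H$ algebraic. This gives the upper bound in \eqref{main}.

\emph{Sharpness.} Suppose that $|c_n|=o(n^\sigma p^{-12n})$. Then $\FF$, and with it $\GG$, is a limit of elements of $\MM$ for $\langle\cdot\rangle_\sigma$. Proposition \ref{criterion} gives $\GG\in\MM$, contrary to Lemma \ref{mock} (2). Hence $|c_n|\ge C^{-1}n^\sigma p^{-12n}$ for infinitely many $n$.

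For such $n$ put $m=\lceil12n-\sigma\log_pn\rceil+C$, with $C$ a large integer. By Lemma \ref{gauss} and \eqref{qexp}, any $H_m$ satisfying \eqref{cong} has a non-zero coefficient at $u^n$. Using Lemma \ref{gauss} again,
$$
\frac{12p}{p-1}\,\nu_m\ge12n-C\ge m+\sigma\log_pm-C.
$$

\emph{The lower bound.} Let $H_m$ satisfy \eqref{cong} with $\nu(H_m)=\nu_m$, and put
$$
\Phi:=D^{k-1}\FF-D^{k-1}H_m\in\MM_k.
$$
Then $\|\Phi\|_0\le p^{-m}$ and $\nu(\Phi)\le\nu:=\nu_m+C$, where we take $\nu\ge1$. Lemma \ref{gauss} gives $\|\Phi\|_1\le Cp^{-m+12p\nu/(p-1)}$.

For $\phi$ as in Lemma \ref{mock} (3), the number $\{\Phi,\phi\}=\{D^{k-1}\FF,\phi\}$ is non-zero and independent of $m$. Only exponents $l\le\nu$ contribute to the sum defining it, and these satisfy $|l|^{-1}\le C\nu$. Estimating the terms of type $\infty$ and of type $0$ by \eqref{qexp}, we get
$$
1\le C\max\bigl\{\|\Phi\|_0\,\nu^{k-1},\ \|\Phi\|_1\,\nu^{k-1-\sigma}\bigr\}\le C\,p^{-m+12p\nu/(p-1)}\,\nu^{k-1-\sigma}.
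$$
The upper bound shows that $\nu\le Cm$. Taking logarithms completes the proof.
\end{proof}

\section{Congruences in level prime to $p$}\label{sec4}

Let $\FF$ be as in Theorem \ref{thm2} and put $f:=D^{k-1}\FF$. We may replace $N$ by a multiple $N'\ge5$ prime to $p$ and forget the Nebentypus. Indeed, averaging over $\Gamma_0(pN)$ against $\overline\chi$ fixes $\EE^n\FF$ and sends forms on $\Gamma_1(N')$ to forms of level $N$ and Nebentypus $\chi$. By \eqref{qexp} it costs only a bounded power of $p$ in a congruence. It also shows that $\FF$ does not become weakly holomorphic in the larger level.

So assume $N\ge5$, and put $\Gamma:=\Gamma_1(N)\cap\Gamma_0(p)$. Let $\RR=\bigoplus\RR_\kappa$ and $\Sc=\bigoplus\Sc_\kappa$ be the rings of weakly holomorphic forms over $\C_p$ on $\Gamma_1(N)$ and on $\Gamma$. Lemma \ref{gauss} holds for $\Sc_\kappa$ with the same proof. Let $d$ be the degree of $u$ on the modular curve of $\Gamma$.

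For a Weierstrass model one has $E_4\equiv a_1^4\pmod8$ and $E_6=b_2^3-36b_2b_4+216b_6$. The quantities $a_1$, $b_2$, and $E_{p-1}$ lift the Hasse invariant for $p=2$, $p=3$, and $p\ge5$, respectively. It follows that $\ord\EE=eh$ if $h\le\rho$, and $\ord\EE>e\rho$ otherwise.

Put $J:=\EE^{12}/\Delta^{e(p-1)}$. This is a polynomial in the $j$-invariant, and for $r\le\rho$ the locus in the definition of $r$-overconvergence is $\{|J|\ge p^{-12er}\}$. Fix a basis $\theta'_i$ of $\RR_{2-k}$ over $\C_p[J]$.

We showed that $\FF\in\BB_\sigma$, so $\FF$ converges for $|u|<p^{12}$. For $r<\rho$, the canonical subgroup identifies the locus $\{|J|\ge p^{-12er}\}$ with $\{|u|\le p^{12r}\}$. Hence $\FF$ is $r$-overconvergent, and its norm on $\{h=r\}$ is at most $N_\rho(\FF)$. The proof of Lemma \ref{gauss}, with $J$ in place of $u$, now gives
\begin{equation}\label{Jexp}
\FF=\sum_{n\gg-\infty}c'_nJ^{-n},\qquad c'_n=\sum_ic'_{n,i}\theta'_i,\qquad|c'_n|\le Cp^{-12e\rho n}.
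\end{equation}
With $\varepsilon_n:=\max_{j>n}|c'_j|$, it also gives the implications
\begin{equation}\label{dict}
\varepsilon_n\le C^{-1}p^{-m}\ \Longrightarrow\ \mu_m\le12n\ \Longrightarrow\ \varepsilon_n\le Cp^{-m}.
\end{equation}

Let $Q\in\C_p[u,u^{-1}]$ be the norm of $J$. By (CS), we have $h=\min\{s,p(1-s)\}<\rho$ at points with $s\ne\rho$, and $h\ge\rho$ at points with $s=\rho$. So the zeros of $Q$ lie on the \emph{middle circle} $|u|=p^{12\rho}$. Let $\Omega$ be the $u$-line with the residue discs of these zeros removed. By continuity in $s$, the Gauss norm of $Q$ on the middle circle is $p^{-12e\rho d}$. Each of the $d$ factors of the norm is at most $p^{-12e\rho}$ there. Therefore
\begin{equation}\label{middle}
|\EE|=p^{-e\rho}\quad\text{at all points lying over the part of the middle circle in }\Omega.
\end{equation}

\begin{lemma}\label{noext}
The form $\FF$ is not $\rho$-overconvergent, and $f\notin\RR_k$.
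\end{lemma}

\begin{proof}
Suppose that $\FF$ is $\rho$-overconvergent. By \eqref{middle}, the pullback of its extension to level $\Gamma$ is defined over all of $\Omega$. The coordinates of this pullback in the basis $\theta_i$ are analytic on $\Omega\setminus\{0,\infty\}$ and meromorphic at $0$ and $\infty$. They agree with the series $\sum_nc_{n,i}u^n$ for $|u|<p^{12\rho}$. Since $\Omega\cap\{0<|u|<p^{12}\}$ is connected, they also agree for $p^{12\rho}<|u|<p^{12}$. Meromorphy at $\infty$ forces $c_n=0$ for large $n$, contrary to Lemma \ref{mock} (2).

Suppose next that $f\in\RR_k$. The equation $D^{k-1}Y=f$ is a linear differential equation of order $k-1$ on $Y_1(N)$. Solving it amounts to integrating $f$ for the Gauss--Manin connection on $\operatorname{Sym}^{k-2}H^1_{\mathrm{dR}}$ \cite[Section 4]{Co}. This connection has a basis of horizontal sections on each supersingular residue disc \cite[Proposition 3.1]{Katz2}. So on such a disc the equation has a solution, and the homogeneous equation has $k-1$ independent solutions. The solution $\FF$ on the annulus $0<h<\rho$ therefore extends over the disc. This contradicts the first assertion.
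\end{proof}

For the lower bound, we turn an approximation of $\FF$ into an approximation of the function that singles out the canonical subgroup.

\begin{proposition}\label{lower}
We have $m\le e\rho\,\mu_m+\log_p(1+\mu_m)+C$ for all $m$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\partial=D-\frac\kappa{12}E_2$ be the Serre derivative. We claim that every $v\in\Sc_0$ is an $\RR$-linear combination of $1,f,\partial f,\partial^2f,\dots$.

The claim is algebraic, so we may identify $\C_p$ with $\C$ over $\overline\Q$. The $\RR_0$-module $\Sc_0$ is locally free, with fibres $\C^{p+1}$. Let $\vec f$ be the vector of the $f|\gamma$ for $\gamma\in\Gamma\backslash\Gamma_1(N)$. In the fibre at $z_0$, the combinations in question span the same space as $\mathbf1=(1,\dots,1)$ and the vectors $D^i\vec f(z_0)$. By Taylor's theorem this is the span of $\mathbf1$ and all values $\vec f(z)$. It is stable under the doubly transitive permutation action of $\Gamma_1(N)$, so it is $\C\mathbf1$ or $\C^{p+1}$. The first possibility is excluded by $f\notin\RR_k$. Nakayama's lemma proves the claim.

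\emph{Step 2.} Since $\Sc_0$ is finite \'etale over $\RR_0$, there are finitely many $v_i,v_i^*\in\Sc_0$ with
$$
\sum_iv_i(A,\jmath,B)\,v_i^*(A,\jmath,B')=\delta_{B,B'}.
$$
By definition, $\FF$ is congruent modulo $p^m$ to a weight $2-k$ element of $\EE^{-\mu_m}\RR$. Apply $D^{k-1}$ and Step 1. We obtain $n=\mu_m+C$ and weight $0$ elements $\tilde v_i\in\EE^{-n}\RR$ with $\|\tilde v_i-v_i\|_0\le Cp^{-m}$. Put $\Xi:=\sum\tilde v_iv_i^*$. At an ordinary curve, $\tilde v_i$ is close to the value of $v_i$ at the canonical subgroup. Hence
\begin{equation}\label{Xi}
\|\Xi-1\|_0\le Cp^{-m},\qquad\|\Xi\|_1\le Cp^{-m}.
\end{equation}

By \eqref{qexp} and \eqref{Xi}, the form $\Psi:=\EE^{n+1}D\Xi\in\Sc$ satisfies $\|\Psi\|_0,\|\Psi\|_1\le Cp^{-m}$. We have $\|\Psi\|_\rho\le\max\{\|\Psi\|_0,\|\Psi\|_1\}$ in any weight $\kappa$, as one sees by applying Lemma \ref{gauss} and convexity to high powers of $\Psi^{12}/\Delta^\kappa$. So $|D\Xi|\le Cp^{e\rho n-m}$ at the points in \eqref{middle}.

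Let $\Theta:=\Tr\Xi\in\C_p(u)$, so that $u\,d\Theta/du=\Tr(D\Xi\cdot u/Du)$. The fixed form $Du/u$ is bounded below over all but finitely many residue discs of the middle circle. Indeed it is bounded above, and the norm of $(Du/u)^6/\Delta$ has constant absolute value outside the residue discs of its zeros. Rescale $u$ to a variable $y$ for which the middle circle is $|y|=1$. We conclude that
\begin{equation}\label{deriv}
d\Theta/dy\ \text{ has Gauss norm at most }\ Cp^{e\rho n-m}.
\end{equation}

\emph{Step 3.} By \eqref{Xi}, the constant term of the Laurent expansion of $\Theta$ is within $Cp^{-m}$ of $d$ on $|u|=1$, and within $Cp^{-m}$ of $0$ on $|u|=p^{12}$. So for large $m$, the sum of the residues of $\Theta\,dy/y$ at the zeros of $Q$ has absolute value $|d|$.

Consider the residue disc of one such zero $y_0$. Increasing $n$ by a constant, we may assume that the circle $|y-y_0|=p^{-1/n}$ encloses all zeros of $Q$ in this disc. On the disc, $dy/y=d\log(y/y_0)$. So the residues of $\Theta\,dy/y$ in the disc add up to minus those of $\log(y/y_0)\,d\Theta$. On our circle,
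$$
|\log(y/y_0)|\le\max_{j\geq1}j\,p^{-j/n}\le Cn.
$$
Also $Q^{n+1}d\Theta/dy$ is a Laurent polynomial, and on our circle $|Q|$ is at least $p^{-C/n}$ times its Gauss norm. By \eqref{deriv}, $|d\Theta/dy|\le Cp^{e\rho n-m}$ there. Cauchy's estimate now gives $|d|\le Cn\,p^{e\rho n-m}$, which is the assertion.
\end{proof}

The logarithmic term in Proposition \ref{lower} does occur, just beyond the powers of $p$.

\begin{proposition}\label{gap}
If $j\geq0$ and $12(n-1)\ge p^j$, then $|c'_n|\le Cp^{-e\rho p^j-j}$.
\end{proposition}

\begin{proof}
Identify forms of weight $2$ with differentials. By duality for the finite map $J\colon Y_1(N)\to\mathbb A^1$, there are $\psi_i\in\RR_k$ such that the trace of $\theta'_{i'}\psi_i$ is $\delta_{ii'}\,dJ$. Residues are compatible with traces. So $c'_{n,i}$ is, up to sign, the sum of the residues of $J^{n-1}\FF\psi_i$ on the annuli $0<h<\rho$. The canonical subgroup identifies each of these with the part $s<\rho$ of a supersingular annulus $0<s<1$ of level $\Gamma$. As $\FF$ is analytic on the whole of that annulus, we may compute the residue on the circle $s=\rho$.

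Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. The annulus is the generic fibre of $\mathcal O[[t,t']]/(tt'-p)$, with $s=\ord t$ (\cite[VI.6]{DR}, \cite[Section 3]{Bu}). Choose a Weierstrass model over this ring. The lift of the Hasse invariant named above is a series $\sum\mathfrak h_lt^l$ with $\mathfrak h_l\in\mathcal O$. Its $p$-order is $\min\{s,p(1-s)\}$ for $s\ne\rho$. Hence $\ord\mathfrak h_l+l\rho\ge\rho$ for all $l$, and equality requires $-p\le l\le1$. Since $\ord\mathfrak h_l$ is an integer, equality also requires $(p+1)\mid(1-l)$, so $l\in\{1,-p\}$. Writing $t=p^\rho y$, we get on $|y|=1$
$$
p^{-e\rho}\EE=\Lambda^e+\Lambda_1,\qquad\Lambda=A_1y+A_2y^{-p},
$$
where $|A_1|,|A_2|\le1$ and $\Lambda_1$ has norm less than $1$.

For $1\le i\le p^j$ we have $\ord\binom{p^j}i=j-\ord i$. So $(p^{-e\rho}\EE)^{p^j}-\Lambda^{ep^j}$ has norm at most $Cp^{-j}$. Now $ep^j$ is a power of $p$. The term of $\Lambda^{ep^j}$ with coefficient $\binom{ep^j}i$ has exponent $l=ep^j-(p+1)i$. This exponent is non-zero, and $\ord\binom{ep^j}i\ge j-\ord l$. It follows that for every $l\in\Z$, the coefficient of $y^l$ in $\EE^{p^j}$ is at most
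$$
C(1+l^2)\,p^{-e\rho p^j-j}.
$$

Finally write $J^{n-1}\FF\psi_i=\EE^{p^j}\varphi(y)\,dy/y$. Since $12(n-1)\ge p^j$, $|\EE|\le1$, and $|\Delta|=1$, the function $\varphi$ is bounded, independently of $n$ and $j$, on a fixed closed annulus containing $|y|=1$ in its interior. Its Laurent coefficients thus decay geometrically in both directions, uniformly in $n$ and $j$. The constant term of $\EE^{p^j}\varphi$ is therefore at most $Cp^{-e\rho p^j-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We saw before \eqref{Jexp} that $\FF$ is $r$-overconvergent for $r<\rho$, and Lemma \ref{noext} completes part (1). The upper bound in part (2) follows from \eqref{Jexp} and \eqref{dict}. Together with Proposition \ref{lower}, it gives the lower bound.

Since $\FF$ is not $\rho$-overconvergent, $|c'_n|p^{12e\rho n}$ does not tend to $0$. So $\varepsilon_n\ge C^{-1}p^{-12e\rho n}$ for infinitely many $n$. For these $n$ and $m=\lceil12e\rho n\rceil+C$, the implications \eqref{dict} give $\mu_m>12n$. Thus $e\rho\,\mu_m\ge m-C$ for infinitely many $m$.

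Lastly, take $n=\lceil p^j/12\rceil$ and $m=\lfloor e\rho p^j\rfloor+j-C$. Proposition \ref{gap} and \eqref{dict} give $\mu_m\le p^j+12$. Since $j-\log_pm$ is bounded, we obtain $e\rho\,\mu_m\le m-\log_pm+C$ for infinitely many $m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Mock modular forms as $p$-adic modular forms}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2393--2410; arXiv:1003.4465.
\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.
\bibitem{BOR} J. H. Bruinier, K. Ono, and R. C. Rhoades, \emph{Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues}, Math. Ann. \textbf{342} (2008), 673--693.
\bibitem{Bu} K. Buzzard, \emph{Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. \textbf{16} (2003), 29--55.
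\bibitem{Ca} F. Calegari, \emph{Irrationality of certain $p$-adic periods for small $p$}, Int. Math. Res. Not. (2005), no. 20, 1235--1249.
\bibitem{CC} L. Candelori and F. Castella, \emph{A geometric perspective on $p$-adic properties of mock modular forms}, Res. Math. Sci. \textbf{4} (2017); arXiv:1605.05765.
\bibitem{Co} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. \textbf{124} (1996), 215--241.
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.
\bibitem{Dw} B. Dwork, \emph{On $p$-adic differential equations II}, Ann. of Math. \textbf{98} (1973), 366--376.
\bibitem{GKO} P. Guerzhoy, Z. Kent, and K. Ono, \emph{$p$-adic coupling of mock modular forms and shadows}, Proc. Natl. Acad. Sci. USA \textbf{107} (2010), 6169--6174.
\bibitem{KW} B. Kane and M. Waldherr, \emph{Explicit congruences for mock modular forms}, arXiv:1510.02918.
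\bibitem{Kas} P. Kassaei, \emph{A gluing lemma and overconvergent modular forms}, Duke Math. J. \textbf{132} (2006), 509--529.
\bibitem{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.
\bibitem{Katz2} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. \textbf{317}, Springer, 1973, 167--200.
\bibitem{Ta} R. Tajima, \emph{Non-vanishing of the $p$-adic constant for mock modular forms associated to a newform with real Fourier coefficients}, arXiv:2604.20520.
\bibitem{Za} D. Zagier, \emph{Ramanujan's mock theta functions and their applications}, Ast\'erisque \textbf{326} (2009), 143--164.
\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht, 2002.
\end{thebibliography}
\end{document}
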